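\documentclass[a4paper,UKenglish,cleveref,autoref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{booktabs}
\usepackage{mathtools}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}

\title{On the Stability Threshold of Colouring Reconfiguration in Minor-Closed Classes}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
In colouring reconfiguration, one proper $k$-colouring of a graph $G$ is turned into another by recolouring one vertex at a time, with every intermediate colouring proper.
If $G$ has $n$ vertices and matching number $\mu$, the worst-case number of steps is exactly $n+\mu$ for all large $k$.
The least $k$ from which this holds is the \emph{stability threshold} of $G$.
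Cames van Batenburg [arXiv 2026] proved that its largest value on graphs of maximum degree $\Delta\ge3$ is $2\Delta-1$, and asked what it is on planar graphs.
We answer this question up to an additive constant.
Firstly, the largest stability threshold of a planar graph is at most $\Delta+182$, and at least $\Delta+3$ when $\Delta\ge10$.
Secondly, we obtain the upper bound $\Delta+O(t^2\log t)$ for $K_t$-minor-free graphs.
Both upper bounds extend to list colourings with $\Delta$ replaced by the degree of each vertex.
Lastly, we show that an additive term $\Omega(t)$ is necessary, and that the threshold returns to $2\Delta-1$ on $1$-planar graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A colouring that is already in use, such as an assignment of frequencies, often has to be replaced without ever creating a conflict.
This task is modelled by the \emph{recolouring graph} $\mathcal R_k(G)$.
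Its vertices are the proper $k$-colourings of $G$, and two colourings are adjacent if they differ at exactly one vertex.
The diameter of $\mathcal R_k(G)$ is the number of steps needed in the worst case.

Let $G$ have $n$ vertices, maximum degree $\Delta$, and matching number $\mu$.
The graph $\mathcal R_k(G)$ is connected for $k\ge\Delta+2$~\cite{Jerrum}.
Cambie, Cames van Batenburg, and Cranston~\cite{CCC} showed that its diameter is exactly $n+\mu$ for $k\ge2\Delta+1$.
Their \emph{List Colouring Reconfiguration Conjecture} asserted that $n+\mu$ steps suffice whenever each vertex $v$ has a list of at least $\deg(v)+2$ colours.
De Meyer~\cite{DeMeyer} confirmed it for subcubic graphs and complete multipartite graphs, but Cames van Batenburg~\cite{CvBlarge} disproved it in general.

It is therefore natural to ask how many colours are needed for the diameter to settle.
The \emph{stability threshold} $\st(G)$ is the least integer $k_0$ such that $\diam\mathcal R_k(G)=n+\mu$ for all $k\ge k_0$~\cite{CvBstab}.
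Cames van Batenburg~\cite{CvBstab} proved that its maximum over graphs of maximum degree $\Delta\ge3$ is $2\Delta-1$.
Sparsity alone does not lower this value: for $\Delta\ge4$, it is attained by $2$-degenerate triangle-free graphs.
He asked what happens in classes defined by forbidden minors, and specifically in planar graphs of maximum degree $\Delta$~\cite[Section~6]{CvBstab}.
As far as we know, the general bound $2\Delta-1$ is the best one available for planar graphs.

\subsection{Contributions}

We show that excluding any fixed minor brings the stability threshold down to $\Delta+O(1)$.
\cref{tab:results} collects our bounds.

\begin{table}[ht]
\centering
\caption{The largest stability threshold among graphs of maximum degree $\Delta$ in each class. The lower bounds assume that $\Delta$ is sufficiently large.}
\label{tab:results}
\begin{tabular}{cccc}
\toprule
Class & Lower bound & Upper bound & Reference\\
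\midrule
All graphs & $2\Delta-1$ & $2\Delta-1$ & \cite{CvBstab}\\
Planar & $\Delta+3$ & $\Delta+182$ & \cref{thm:planar}, \cref{cor:main}\\
$K_t$-minor-free & $\Delta+\Omega(t)$ & $\Delta+O(t^2\log t)$ & \cref{thm:lower}, \cref{cor:main}\\
$1$-planar & $2\Delta-1$ & $2\Delta-1$ & \cref{thm:lower}, \cite{CvBstab}\\
\bottomrule
\end{tabular}
\end{table}

\subparagraph{Upper bounds.}
Our main result concerns list colourings (\cref{thm:main}).
Suppose that every minor of $G$ has average degree less than $h$, and that each vertex $v$ has a list of at least $\deg(v)+8h^2$ colours.
Then any two list colourings are joined by at most $n+\mu$ steps, which can be found in polynomial time.
For planar graphs, lists of size $\deg(v)+182$ suffice.
Thus the List Colouring Reconfiguration Conjecture becomes true on every proper minor-closed class once its additive constant $2$ is replaced by one that depends on the class.
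The upper bounds on the stability threshold follow (\cref{cor:main}).

\subparagraph{Lower bounds.}
We give three limits on how far this can be strengthened.
The constant $2$ is too small even for planar graphs (\cref{thm:planar}).
The additive term must grow at least linearly with the order of the excluded clique minor.
Finally, allowing one crossing per edge already restores the value $2\Delta-1$ (both in \cref{thm:lower}).

\subparagraph{Discussions.}
Our results determine the threshold of planar graphs only up to an additive constant.
That constant lies between $3$ and $182$ for $\Delta\ge10$, and we have not tried to optimise it.
For $K_t$-minor-free graphs, it remains open whether the additive term is nearly linear in $t$.

\subsection{Organisation}
\cref{sec:related} discusses earlier work, \cref{sec:prelims} fixes notation, and \cref{sec:overview} sketches the proofs.
\cref{sec:upper} contains the upper bounds and \cref{sec:lower} the lower bounds.

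\subsection{Related work}
\label{sec:related}

\subparagraph{Exact diameters.}
Cambie, Cames van Batenburg, and Cranston~\cite{CCC} proved the bound $n+2\mu$ for lists of size $\deg(v)+2$, and the bound $n+\mu$ for lists of size $2\deg(v)+1$.
Adapting an argument of De Meyer~\cite{DeMeyer}, Cames van Batenburg~\cite{CvBstab} reduced the latter size to $\max\{\deg(v)+2,\,2\deg(v)-1\}$.
We take three ideas from these papers: the conflict digraph of two colourings, the bipartite graph of conflicts in a single colour, and the lower bound obtained by swapping colours along a matching.
Our constructions build on~\cite{CvBlarge,CvBstab}, as explained in \cref{sec:lower}.

\subparagraph{Recolouring sparse graphs.}
Far fewer colours suffice if only the order of magnitude of the diameter matters.
For fixed $d$, the diameter on $d$-degenerate graphs is polynomial with $d+2$ colours~\cite{BH} and linear with $2d+2$ colours~\cite{BP}.
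On planar graphs it is linear with ten colours~\cite{DF}.
For the exact value $n+\mu$, dependence on $\Delta$ cannot be avoided, because the star $K_{1,\Delta}$ has stability threshold $\Delta+1$ for $\Delta\ge2$~\cite{CvBstab}.

\section{Preliminaries}
\label{sec:prelims}

Graphs and their minors are finite, simple, and nonempty.
We write $[j]=\{1,\dots,j\}$.
Given lists $L(v)$ of colours, an \emph{$L$-colouring} is a proper colouring in which each vertex $v$ has a colour from $L(v)$.
A \emph{recolouring sequence} is a sequence of $L$-colourings in which each step changes the colour of one vertex; we say that this vertex \emph{moves}.

\subparagraph{Conflict digraph.}
Let $\alpha$ and $\beta$ be $L$-colourings that differ at every vertex.
The \emph{label} of $v$ is the pair $(\alpha(v),\beta(v))$, and we write $C(v)=\{\alpha(v),\beta(v)\}$.
The \emph{conflict digraph} $D$ has vertex set $V(G)$, and an arc $u\to v$ whenever $uv\in E(G)$ and $\beta(u)=\alpha(v)$.
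An edge carrying arcs in both directions is a \emph{swap edge}.
For a recolouring sequence from $\alpha$ to $\beta$, let $\first(v)$ and $\last(v)$ be the times of the first and last moves of $v$.

\begin{observation}
\label{obs:arc}
If $u\to v$, then $\first(v)<\last(u)$.
Hence every directed cycle of $D$ contains a vertex that moves at least twice.
\end{observation}
\begin{proof}
The last move of $u$ gives it the colour $\alpha(v)$, so $v$ has moved earlier.
If every vertex of a directed cycle moved once, the times would strictly decrease all the way around it.
\end{proof}

\subparagraph{Sparse minors.}
For integers $h,b\ge2$, we call $G$ \emph{$(h,b)$-sparse} if every minor of $G$ has average degree less than $h$, and every bipartite minor has average degree less than $b$.
Every minor of such a graph can be coloured greedily from any lists of size $h$.
By Euler's formula, planar graphs are $(6,4)$-sparse.
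By the theorem of Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason}, $K_t$-minor-free graphs are $(h,h)$-sparse for some $h=O(t\sqrt{\log t})$.
A graph is \emph{$1$-planar} if it has a drawing in the plane in which each edge is crossed at most once.

\subparagraph{Matchings and forests.}
Besides Hall's theorem, we use the Tutte--Berge formula and Rado's theorem.
The form of the latter given below is obtained by repeating each set $q$ times in a graphic matroid.

\begin{theorem}[Tutte--Berge formula~\cite{Berge}]
\label{thm:TB}
Every graph $G$ has a vertex set $A$ such that $\mu=|A|+\sum_Q\lfloor|Q|/2\rfloor$, where $Q$ ranges over the vertex sets of the components of $G-A$.
\end{theorem}

\begin{theorem}[Rado~\cite{Rado}]
\label{thm:Rado}
Let $(E_w)_{w\in W}$ be disjoint sets of edges of a multigraph.
Suppose that $\bigcup_{w\in S}E_w$ contains a forest with $q|S|$ edges for every $S\subseteq W$.
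Then there is a forest containing $q$ edges from each $E_w$.
\end{theorem}

\section{Technical overview}
\label{sec:overview}

\subsection{Upper bounds}

We look for a set $F$ of at most $\mu$ vertices that meets all directed cycles of $D$.
Each vertex of $F$ will move twice, through a temporary colour, and every other vertex will move once.
The difficulty is to find the temporary colours.
A neighbour that moves while $w$ holds its temporary colour forbids two colours at $w$, which is the source of the factor $2$ in $2\Delta-1$.

\subparagraph{Options.}
If $|L(w)|\ge\deg(w)+s$, we find $s-2$ colours in $L(w)$ that are each obstructed by at most one neighbour, called its \emph{key}.
The keys can be chosen so that their labels have no colour in common.
A colour becomes usable if its key belongs to $F$ and is handled before $w$.
It also becomes usable if the vertices that constrain the move of the key belong to $F$ and are handled before $w$.
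So $F$ has to serve many keys of every vertex, within a budget of exactly $\mu$.

\subparagraph{Choosing $F$.}
By the Tutte--Berge formula, we can afford all of $A$ and half of each component of $G-A$.
We cut each component into connected \emph{pieces} and split each piece in two.
However these halves are distributed between two sides, both sides are acyclic, so the smaller side can be put into $F$.
This gives one free binary choice per piece.
The keys of a vertex lie in distinct pieces, and the pieces can be contracted.
Sparsity of minors therefore shows that there are enough choices to give each vertex several of its own.

\subsection{Lower bounds}

In our planar example, a vertex that moves exactly twice forces an extra move at a neighbour.
Placing such vertices on the icosahedron makes the total exceed $\mu$.
The other two examples use the argument of~\cite{CvBstab}, in which a sequence with $n+\mu$ steps orients pairs of colours and a directed path through all the colours blocks some vertex.
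We obtain small treewidth by following the insertion proof that tournaments have Hamilton paths, which needs only linearly many orientations at a time.

\section{Upper bounds for minor-closed classes}
\label{sec:upper}

For integers $h,b\ge2$, define
\[
q\coloneqq3h-2,\qquad m_1\coloneqq\lceil b(q+1)/2\rceil,\qquad m_2\coloneqq b(2q+1),\qquad s(h,b)\coloneqq q+m_1+m_2.
\]
Then $s(h,h)\le8h^2$ and $s(6,4)=16+34+132=182$.

\begin{theorem}
\label{thm:main}
Let $G$ be an $(h,b)$-sparse graph with $n$ vertices and matching number $\mu$.
Suppose that $|L(v)|\ge\deg(v)+s(h,b)$ for every vertex $v$.
Then any two $L$-colourings $\alpha$ and $\beta$ are joined by a recolouring sequence with at most $n+\mu$ steps.
Such a sequence can be computed in polynomial time.
\end{theorem}

\begin{corollary}
\label{cor:main}
Every $(h,b)$-sparse graph $G$ of maximum degree $\Delta$ satisfies $\st(G)\le\Delta+s(h,b)$.
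In particular, $\st(G)\le\Delta+182$ if $G$ is planar, and $\st(G)\le\Delta+O(t^2\log t)$ if $G$ is $K_t$-minor-free.
\end{corollary}

If $\alpha(v)=\beta(v)$, we may delete $v$ and remove its colour from the lists of its neighbours.
This preserves the hypotheses of \cref{thm:main} and does not increase $n+\mu$.
We therefore assume that $\alpha$ and $\beta$ differ at every vertex, and we write $s=s(h,b)$.

\subsection{Options and plans}

Let $w$ be a vertex and $c\in L(w)\setminus C(w)$.
The pair $(w,c)$ is an \emph{option} of $w$ if at most one neighbour $x$ of $w$ satisfies $c\in C(x)$.
If there is no such neighbour, the option is \emph{free}.
Otherwise, $x$ is its \emph{key}.

\begin{lemma}
\label{lem:options}
Every vertex $w$ has $s-2$ options such that the keys of the non-free ones are distinct, and the sets $C(x)$ of these keys are disjoint from each other and from $C(w)$.
\end{lemma}
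\begin{proof}
Form a multigraph on the vertex set $L(w)$ as follows.
A neighbour $x$ of $w$ contributes the edge $\alpha(x)\beta(x)$ if both colours lie in $L(w)$, and a loop at the relevant colour if exactly one does.
There are at most $\deg(w)$ edges, counting loops.
Hence at least $s$ components are trees, and at least $s-2$ of these avoid $C(w)$.
From each of $s-2$ such trees, choose a vertex $c$ of degree at most one.
Then $(w,c)$ is an option.
If it has a key $x$, then $C(x)$ is contained in the tree of $c$, which gives the required disjointness.
\end{proof}

From now on, the options and keys of a vertex are those fixed by \cref{lem:options}.
Consider an option $(w,c)$ with key $x$.
Its \emph{guards} are the out-neighbours of $x$ in $D$ if $c=\alpha(x)$, and the in-neighbours of $x$ in $D$ if $c=\beta(x)$.
In both cases, the colour in $C(x)\setminus\{c\}$ belongs to $C(u)$ for every guard $u$.

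Relative to a vertex set $F$, an option is \emph{direct} if its key lies in $F$.
It is \emph{indirect} if its key lies outside $F$ and all its guards lie in $F$.

\begin{defn}
A \emph{plan} consists of a set $F\subseteq V(G)$ and $q$ \emph{selected} options for each $w\in F$, subject to the following conditions.
\begin{description}
\item[P1] The digraph $D-F$ is acyclic.
\item[P2] Every selected option is free, direct, or indirect.
\item[P3] No vertex is the key of two selected indirect options.
\end{description}
\end{defn}

\subsection{From a plan to a recolouring sequence}

Fix a plan.
A selected option has a set of \emph{prerequisites} contained in $F$.
This set is empty for a free option, consists of the key for a direct option, and consists of the guards for an indirect option.

\begin{lemma}
\label{lem:order}
The set $F$ has an ordering $w_1,\dots,w_m$ in which each $w_i$ has at least $h$ selected options whose prerequisites lie in $\{w_1,\dots,w_{i-1}\}$.
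\end{lemma}
\begin{proof}
We build the ordering from the front.
Let $U\ne\emptyset$ be the set of vertices of $F$ not yet placed.
It is enough to find $w\in U$ with $h$ selected options that have no prerequisite in $U$.

Suppose that there is no such vertex.
Then each $w\in U$ has at least $q-h+1=2h-1$ selected options with a prerequisite in $U$.
Choose one such prerequisite $u$ for each of them.
The set $C(u)$ meets $C(x)$, where $x$ is the key of the option.
By \cref{lem:options}, we have $u\ne w$, and the same $u$ is chosen for at most two options of $w$.
Thus at least $h$ distinct vertices of $U\setminus\{w\}$ are chosen for $w$.

For every $w\in U$, contract the keys of its selected indirect options into $w$.
These keys lie outside $F$ and are all distinct by (P3), so the vertices of $U$ stay distinct.
Each $w$ is now adjacent to every vertex chosen for it.
Deleting all vertices outside $U$ leaves a minor of minimum degree at least $h$, a contradiction.
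\end{proof}

\begin{lemma}
\label{lem:schedule}
Given a plan with set $F$, there is a recolouring sequence from $\alpha$ to $\beta$ with $n+|F|$ steps.
\end{lemma}
\begin{proof}
Take the ordering from \cref{lem:order}.
It provides each $w_i$ with $h$ options, and hence with a list of $h$ colours.
Choose a proper colouring $p$ of $G[F]$ from these lists, and let $o_i=(w_i,p(w_i))$.
If $o_i$ is indirect with key $x$, call $x$ \emph{early} when $p(w_i)=\alpha(x)$ and \emph{late} when $p(w_i)=\beta(x)$.
By (P3), each such key belongs to a unique index $i$.
Call the remaining vertices outside $F$ \emph{ordinary}.

\subparagraph{Algorithm.}
\begin{description}
\item[Step 1.] For $i=1,\dots,m$: if $o_i$ has an early key $x$, recolour $x$ with $\beta(x)$. Then recolour $w_i$ with $p(w_i)$.
\item[Step 2.] Give each ordinary vertex $v$ the colour $\beta(v)$, moving it after its ordinary out-neighbours. This is possible by (P1).
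\item[Step 3.] For $i=m,\dots,1$: recolour $w_i$ with $\beta(w_i)$. Then, if $o_i$ has a late key $x$, recolour $x$ with $\beta(x)$.
\end{description}
This reaches $\beta$ in $n+|F|$ steps and respects the lists.

\subparagraph{Correctness.}
We check that the ends of an edge $uv$ never hold the same colour at the same time.
Since $\alpha$, $\beta$, and $p$ are proper, up to exchanging $u$ and $v$ there are three cases.

\medskip\noindent\textbf{Case 1: $\beta(u)=\alpha(v)$.}
Here $u\to v$, and we need $\first(v)<\last(u)$.
If $u$ is the early key of $o_i$, then $v$ is a guard of $o_i$.
So $v=w_j$ for some $j<i$, and $v$ moves before $u$ in Step~1.
If $v$ is the late key of $o_i$, then $u$ is a guard of $o_i$.
So $u=w_j$ for some $j<i$, and $u$ moves after $v$ in Step~3.
Otherwise, the first move of $v$ is in Step~1 or~2, and the last move of $u$ is in Step~2 or~3.
If both are in Step~2, the order chosen there applies.

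\medskip\noindent\textbf{Case 2: $u=w_i$ and $p(u)=\alpha(v)$.}
We need $\first(v)<\first(u)$.
By the definition of an option, $v$ is the key of $o_i$.
Either $v=w_j$ with $j<i$, or $v$ is the early key of $o_i$.
In both situations, $v$ moves before $u$ in Step~1.

\medskip\noindent\textbf{Case 3: $u=w_i$ and $p(u)=\beta(v)$.}
We need $\last(u)<\last(v)$.
Again $v$ is the key of $o_i$.
Either $v=w_j$ with $j<i$, or $v$ is the late key of $o_i$.
In both situations, $v$ moves after $u$ in Step~3.
\end{proof}

\subsection{Finding a small plan}

\begin{lemma}
\label{lem:plan}
There is a plan with $|F|\le\mu$.
\end{lemma}
\begin{proof}
Let $A$ be given by \cref{thm:TB}.
In this proof, a \emph{component} is the vertex set of a component of $G-A$.
We construct a set $F\supseteq A$ and select $q$ options for every vertex of $G$.
The selections at vertices outside $F$ are discarded at the end.

Let $W_0$ be the set of vertices with at least $q$ options that are free or have their key in $A$.
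Select $q$ such options for each of them; they will be free or direct.
Every other vertex has at least
\[
(s-2)-(q-1)=m_1+m_2-1
\]
keys outside $A$.
Put it into $W_1$ if these keys meet at least $m_1$ components, and into $W_2$ otherwise.

\subparagraph{Assigning components to $W_1$.}
Since $m_1\ge2$, we have $W_1\subseteq A$.
For a nonempty set $S\subseteq W_1$, let $N$ be the set of components containing a key of some vertex of $S$.
The incidence graph between $S$ and $N$ is a bipartite minor of $G$.
Hence $m_1|S|\le\frac b2(|S|+|N|)$, which gives $|N|\ge q|S|$.
By Hall's theorem, we can assign to each $w\in W_1$ a set of $q$ components containing keys of $w$, with no component assigned twice.

For each component $Q$ assigned to $w$, select one option $(w,c)$ whose key $x$ lies in $Q$.
Fix a linear order $<_Q$ on all colours whose least element is the colour in $C(x)\setminus\{c\}$.
For an unassigned component $Q$, let $<_Q$ be arbitrary.

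\subparagraph{Pieces and sides.}
For a vertex $v$ in a component $Q$, let $\ell(v)$ be the smaller colour of $C(v)$ under $<_Q$.
Set $\varepsilon(v)=1$ if $\ell(v)=\alpha(v)$, and $\varepsilon(v)=-1$ otherwise.
Call an arc $u\to v$ inside $Q$ \emph{low} if
\[
\ell(u)=\beta(u)=\alpha(v)=\ell(v).
\]
The \emph{pieces} are the vertex sets of the connected components of the undirected graph on $V(G)\setminus A$ formed by the low arcs.
They are disjoint and connected in $G$, and $\ell$ is constant on each of them.

Let $\sigma$ assign a sign $\pm1$ to each piece.
The \emph{side} of a vertex $v$ in a piece $P$ is $\sigma(P)\varepsilon(v)$.
This splits each component into two sides, one of which may be empty.
Let $F_\sigma$ consist of $A$ and the smaller side of every component, with ties broken arbitrarily.

\begin{claim}
\label{clm:sides}
For every $\sigma$, we have $|F_\sigma|\le\mu$, the digraph $D-F_\sigma$ is acyclic, and each option selected for $W_1$ is direct or indirect relative to $F_\sigma$.
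\end{claim}
\begin{claimproof}
The bound on the size follows from the choice of $A$.
The ends of a low arc lie in the same piece and have opposite values of $\varepsilon$, so exactly one of them belongs to $F_\sigma$.

A directed cycle avoiding $A$ lies in a single component $Q$.
Let $c$ be the least colour under $<_Q$ in the labels on the cycle.
Some arc $u\to v$ of the cycle satisfies $\beta(u)=\alpha(v)=c$.
This arc is low, so the cycle meets $F_\sigma$.

Finally, consider an option selected for $W_1$ with key $x\in Q\setminus F_\sigma$.
Its guards outside $Q$ lie in $A$.
By the choice of $<_Q$, each guard inside $Q$ is joined to $x$ by a low arc, and so lies in $F_\sigma$.
Thus the option is indirect.
\end{claimproof}

\subparagraph{Choosing the signs for $W_2$.}
For each $w\in W_2$, divide its keys outside $A$ into disjoint pairs, each within one component, leaving at most one key per component unpaired.
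At most $m_1-1$ keys are unpaired, so at least $m_2$ are paired.
Since $\ell$ is constant on pieces, \cref{lem:options} shows that these keys lie in distinct pieces, none of which contains $w$.

Form a multigraph whose vertices are the pieces.
For each $w\in W_2$ and each of its pairs, add a new edge between the two pieces containing the pair.
Let $E_w$ be the set of edges added for $w$.

\begin{claim}
\label{clm:forest}
For every $S\subseteq W_2$, the set $\bigcup_{w\in S}E_w$ contains a forest with $q|S|$ edges.
\end{claim}
\begin{claimproof}
Let $N$ be the set of pieces containing a paired key of some vertex of $S$.
The incidence graph between $S$ and $N$ has $e\ge m_2|S|$ edges.
It need not be a minor of $G$, because vertices of $S$ may lie in pieces of $N$.

Partition $V(G)$ into the pieces and the singletons of $A$, and mark each part independently with probability $1/2$.
Keep the marked members of $N$ and the vertices of $S$ that lie in unmarked parts.
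The resulting subgraph of the incidence graph is empty or a bipartite minor of $G$.
Each vertex survives with probability $1/2$.
Each edge survives with probability $1/4$, since a vertex and its key lie in different parts.
Taking expectations gives
\[
\frac e4\le\frac b2\cdot\frac{|S|+|N|}2,
\qquad\text{and hence}\qquad
|N|\ge\Bigl(\frac{m_2}b-1\Bigr)|S|=2q|S|.
\]
The edges in $\bigcup_{w\in S}E_w$ form a multigraph on $N$ with no loops and no isolated vertices.
A maximal forest in it has at least $|N|/2\ge q|S|$ edges.
\end{claimproof}

By \cref{thm:Rado}, we can choose $q$ pairs for each $w\in W_2$ so that the corresponding edges together form a forest.
Requiring the two keys of a chosen pair to be on opposite sides prescribes the product of the signs at the ends of its edge.
On a forest, all these requirements can be met simultaneously.
Fix such a $\sigma$ and let $F=F_\sigma$.

The keys of a chosen pair lie in the same component, so exactly one of them is in $F$.
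This gives $q$ direct options for each $w\in W_2$, and we select them.
Together with \cref{clm:sides}, we obtain $|F|\le\mu$, (P1), and (P2).
All selected indirect options belong to $W_1$, and their keys lie in distinct components.
Hence (P3) holds too.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
The bound follows from \cref{lem:schedule,lem:plan}.
The set $A$ is computed by Edmonds' matching algorithm, the assignment of components by bipartite matching, and the forest by matroid intersection (see~\cite{Schrijver}).
The remaining steps are greedy, so the total running time is polynomial.
\end{proof}

\begin{proof}[Proof of \cref{cor:main}]
Let $k\ge\Delta+s(h,b)$.
\cref{thm:main} gives $\diam\mathcal R_k(G)\le n+\mu$.
For the reverse inequality, contract a maximum matching $M$ and properly colour the resulting minor with $[h]$.
If an edge of $M$ receives colour $i$, label its ends $(2i-1,2i)$ and $(2i,2i-1)$.
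If an unmatched vertex receives colour $i$, label it $(2i-1,2i)$.
As $k\ge2h$, these labels define two proper $k$-colourings.
They differ everywhere, and each edge of $M$ is a swap edge.
By \cref{obs:arc}, their distance is at least $n+\mu$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

In each construction below, we specify $\alpha$ and $\beta$ by labels, and they differ at every vertex.

\subsection{Planar graphs}

\begin{theorem}
\label{thm:planar}
For every $\Delta\ge10$, there is a planar bipartite graph $G$ of maximum degree $\Delta$ with $\diam\mathcal R_{\Delta+2}(G)>n+\mu$.
In particular, $\st(G)\ge\Delta+3$.
\end{theorem}

Like the counterexamples in~\cite{CvBlarge}, our graph is built from the $1$-subdivision of a multigraph.

\begin{proof}
Let $H$ be the icosahedron.
It is a $5$-regular plane triangulation with $12$ vertices, $20$ faces, and independence number $3$.
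Number its antipodal pairs by a map $f\colon V(H)\to[6]$.
Antipodal vertices are at distance three, so $f$ is a bijection on every closed neighbourhood.

\subparagraph{Construction.}
We use the $\Delta+2$ colours $a_1,\dots,a_6,b_1,\dots,b_6,e_1,\dots,e_{\Delta-10}$.
Label each $w\in V(H)$ by $(a_{f(w)},b_{f(w)})$.
Replace each edge $wu$ of $H$ by two new vertices $x_{wu}$ and $x_{uw}$, both adjacent to $w$ and $u$, where $x_{wu}$ has label $(b_{f(w)},a_{f(u)})$.
For each $w\in V(H)$ and each colour $e_j$, attach to $w$ a leaf with label $(e_j,a_{f(w)})$.

Both colourings are proper.
The resulting graph $G$ is planar and bipartite, with maximum degree $\Delta$.
Since $V(H)$ is a vertex cover, $\mu\le12$.

\subparagraph{Correctness.}
Fix a recolouring sequence from $\alpha$ to $\beta$.
The \emph{excess} of a vertex is its number of moves minus one.
We show that the total excess is at least $13$.

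Suppose that $w\in V(H)$ moves exactly twice, through a colour $p\notin C(w)$.
By the choice of $f$, there is a neighbour $y$ such that either $p=\alpha(y)$ and $y\to w$, or $p=\beta(y)$ and $w\to y$.
In the first case, $\first(y)<\first(w)<\last(y)$.
In the second, $\first(y)<\last(w)<\last(y)$.
Thus $y$ has positive excess.

Let $Z$ be the set of vertices of $H$ with positive excess.
Each of them has excess at least two or a neighbour in $G$ with positive excess.
Such a neighbour has degree at most two, so the excess on $Z\cup N_G(Z)$ is at least $3|Z|/2$.

Let $Y=V(H)\setminus Z$, and let $e(Y)$ be the number of edges of $H[Y]$.
For each such edge $wu$, the vertices $w,x_{wu},u,x_{uw}$ form a directed cycle.
So $x_{wu}$ or $x_{uw}$ has positive excess, and neither belongs to $N_G(Z)$.
The total excess is therefore at least
\[
18-\tfrac32|Y|+e(Y).
\]
This exceeds $13$ if $|Y|\le3$.
If $|Y|=4$, then $e(Y)\ge1$ and it is at least $13$.
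For $|Y|\ge5$, note that a face with $j$ vertices in $Y$ has at least $j-1$ edges in $H[Y]$.
Summing over the faces gives $2e(Y)\ge5|Y|-20$, so the total is at least $8+|Y|\ge13$.
\end{proof}

\subsection{Bounded-treewidth graphs and 1-planar graphs}

\begin{theorem}
\label{thm:lower}
The following graphs of maximum degree $\Delta$ exist.
\begin{enumerate}
\item For $r\ge2$ and $\Delta\ge2r+2$, a graph $G$ of treewidth less than $16r$ with $\st(G)\ge\Delta+r$.
\item For $\Delta\ge5$, a $1$-planar graph $G$ with $\st(G)\ge2\Delta-1$.
\end{enumerate}
\end{theorem}

The first graph has no $K_{16r+1}$ minor, which gives the bound $\Delta+\Omega(t)$ in \cref{tab:results}.
The permutation blocks below, and the use of swap edges to orient pairs of colours, are due to Cames van Batenburg~\cite{CvBstab}.
We change how the blocks are connected.

\subparagraph{Construction.}
Let $2\le r\le\Delta-1$.
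We use the colours $[2r]$ and $\Delta-r-1$ \emph{extra} colours, for a total of $k=\Delta+r-1$.
For each permutation $\rho=(p_1,\dots,p_{2r})$ of $[2r]$, create a \emph{block} consisting of:
\begin{itemize}
\item a path $x_1\cdots x_{2r-1}$, where $x_i$ has label $(p_i,p_{i+1})$;
\item a \emph{hub} with label $(p_{2r},p_1)$, adjacent to $x_1,x_3,\dots,x_{2r-1}$;
\item a leaf at the hub with label $(p_1,p_{2r})$, joined to it by a swap edge; and
\item for each extra colour $e$, a leaf at the hub with label $(e,p_{2r})$.
\end{itemize}
Every hub has degree $\Delta$.

A \emph{variable} is a pair $(\pi,i)$, where $\pi$ is a permutation of $[j]$ for some $1\le j<2r$, and $i\in[j]$.
Its \emph{colours} are $i$ and $j+1$.
Consider a path vertex in the block of $\rho$ whose label consists of the colours $i<j+1$, in either order.
It \emph{belongs} to the variable $(\pi,i)$, where $\pi$ is obtained from $\rho$ by deleting all entries larger than $j$.

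For each variable, we connect the path vertices belonging to it by a \emph{wire}, using new vertices and edges.
A wire is a connected graph with at least one edge, in which every edge is a swap edge and lies in a perfect matching of the wire.
Distinct wires are vertex-disjoint.
Their shapes will be specified later.
In any graph $G$ obtained in this way, both colourings are proper.

\begin{lemma}
\label{lem:wires}
For every choice of wires, $\diam\mathcal R_k(G)>n+\mu$.
\end{lemma}
\begin{proof}
Take a perfect matching of each wire and the swap edge at each hub.
Their union $M$ is a maximum matching, because deleting the hubs isolates all their leaves.
Suppose that a recolouring sequence from $\alpha$ to $\beta$ has at most $n+\mu$ steps.
By \cref{obs:arc}, exactly one end of each edge of $M$ moves twice, and every other vertex moves once.

Every edge of a wire lies in some such $M$.
As the wire is connected, its vertices that move once are exactly those with one of its two labels.
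Call this label the \emph{orientation} of the variable.

We now find a block in which every path vertex moves once, by the usual insertion argument for tournaments.
Start with $\pi_1=(1)$.
Given $\pi_j$, insert $j+1$ immediately before the first entry $i$ for which $(\pi_j,i)$ has orientation $(j+1,i)$.
If there is no such entry, put $j+1$ at the end.
In the resulting permutation $\pi_{j+1}$, each new pair of consecutive entries agrees with the orientation of its variable.
Every other consecutive pair keeps its variable from $\pi_j$.
Hence the block of $\pi_{2r}$ has the required property.

Let $w$ be its hub.
Since $w\to x_1\to\dots\to x_{2r-1}\to w$, \cref{obs:arc} shows that all path vertices move strictly between $\first(w)$ and $\last(w)$.
So $w$ moves exactly twice and holds a single colour $p$ throughout this period.
Each colour in $[2r]$ is held during the period by one of $x_1,x_3,\dots,x_{2r-1}$, so $p$ is an extra colour.
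However, the leaf with label $(p,\alpha(w))$ moves only once, after $\first(w)$.
It therefore still has colour $p$ when $w$ takes that colour, a contradiction.
\end{proof}

\begin{proof}[Proof of \cref{thm:lower}]
By \cref{lem:wires}, every choice of wires gives $\st(G)\ge\Delta+r$.
It remains to choose them.

\subparagraph{Bounded treewidth.}
Let $T$ be the rooted tree of all permutations of $[j]$ for $1\le j\le2r$, where the parent of a permutation is obtained by deleting its largest entry.
A variable $(\pi,i)$ is \emph{live} at $\pi$ and at every descendant of $\pi$ in which its two colours are consecutive.
These nodes form a subtree of $T$.
At a node of length $j<2r$ there are $2j-1$ live variables, and at a leaf there are $2r-1$.

For each variable and each node at which it is live, take two adjacent vertices carrying the two labels of the variable.
For adjacent such nodes, join the vertices with opposite labels.
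At a leaf $\rho$ of $T$, identify the corresponding path vertex in the block of $\rho$ with the vertex that has the same label.
The wire is the Cartesian product of a tree with $K_2$, so each of its edges lies in a perfect matching.
Its vertices have degree at most $\max\{2r+2,5\}\le\Delta$ in $G$.

Give each node of $T$ a bag containing the wire vertices at that node and at its parent.
At a leaf of $T$, add the hub of the block as well.
These bags have at most $4(4r-3)+1<16r$ vertices.
Attaching a bag of size two for each leaf of a hub gives a tree decomposition of $G$ of width less than $16r$.

\subparagraph{1-planar graphs.}
Set $r=\Delta-1$.
Draw the paths of all blocks along disjoint intervals of a horizontal line, with the hubs and their leaves above the line and no crossings.
For each variable, draw a closed curve through its path vertices that otherwise stays below the line, with all curves in general position.
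Subdivide these curves into cycles on which the two labels alternate, using enough vertices that each edge is crossed at most once.
These even cycles are wires.
Every vertex other than a hub has degree at most $5$, so $G$ is $1$-planar with maximum degree $\Delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berge}
C.~Berge.
Sur le couplage maximum d'un graphe.
\emph{C. R. Acad. Sci. Paris}, 247:258--259, 1958.

\bibitem{BH}
N.~Bousquet and M.~Heinrich.
A polynomial version of Cereceda's conjecture.
\emph{J. Combin. Theory Ser. B}, 155:1--16, 2022.

\bibitem{BP}
N.~Bousquet and G.~Perarnau.
Fast recoloring of sparse graphs.
\emph{European J. Combin.}, 52:1--11, 2016.

\bibitem{CCC}
S.~Cambie, W.~Cames van Batenburg, and D.~W. Cranston.
Optimally reconfiguring list and correspondence colourings.
\emph{European J. Combin.}, 115:103798, 2024.

\bibitem{CvBlarge}
W.~Cames van Batenburg.
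Large diameter for $(\Delta+2)$-colouring reconfiguration.
arXiv:2611.17022, 2026.

\bibitem{CvBstab}
W.~Cames van Batenburg.
The stability threshold for colouring reconfiguration.
arXiv:2612.41364, 2026.

\bibitem{DeMeyer}
L.~De Meyer.
Optimal list recoloring of subcubic graphs and complete multipartite graphs.
\emph{Discrete Math.}, 349(8):115155, 2026.

\bibitem{DF}
Z.~Dvo\v{r}\'ak and C.~Feghali.
A Thomassen-type method for planar graph recoloring.
\emph{European J. Combin.}, 95:103319, 2021.

\bibitem{Jerrum}
M.~Jerrum.
A very simple algorithm for estimating the number of $k$-colorings of a low-degree graph.
\emph{Random Structures Algorithms}, 7(2):157--165, 1995.

\bibitem{Kostochka}
A.~V. Kostochka.
Lower bound of the Hadwiger number of graphs by their average degree.
\emph{Combinatorica}, 4(4):307--316, 1984.

\bibitem{Rado}
R.~Rado.
A theorem on independence relations.
\emph{Quart. J. Math.}, 13:83--89, 1942.

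\bibitem{Schrijver}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{Thomason}
A.~Thomason.
An extremal function for contractions of graphs.
\emph{Math. Proc. Cambridge Philos. Soc.}, 95(2):261--265, 1984.

\end{thebibliography}

\end{document}
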